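\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Proton Lifetime of the Desert without the Desert}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Green-Schwarz modulus can imitate the running of the gauge couplings
through the supersymmetric desert in a theory whose cutoff $M_*$ is only of
order $100~{\rm TeV}$. In the existing models, rapid proton decay has to be
prevented by separate means. We show that the same modulus can also account
for the lifetime of the proton. We classify the family universal $U(1)$
symmetries that reproduce the desert relation among the couplings with the
minimal charged matter content. There is exactly one non-$R$ solution, up to
normalization, hypercharge and $B-L$. Assuming that the shift symmetry of the
modulus is broken only by instantons, anomaly matching forces the dimension
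six proton decay operators to carry a factor $(M_*/M_U)^2$, where
$M_U\approx 10^{16}~{\rm GeV}$ is the apparent unification scale. Their
coefficients are thus of order $1/M_U^2$, whatever the true cutoff. This
cancellation of $M_*$ occurs only for three families. We construct a model in
which the modulus is stabilized, the $\mu$ term is generated, and the
suppression of nucleon decay holds to all orders. The model also gives Dirac
neutrino masses of order $\mu v/M_U$. It needs no gauged $R$ symmetry and no
exotic charged matter.
\end{abstract}

\section{Introduction}

The supersymmetric desert accounts for several unrelated facts with one large
number. In the minimal supersymmetric standard model (MSSM) the gauge couplings
meet near $M_U\approx 10^{16}~{\rm GeV}$. Dimension six operators suppressed by
that scale leave the proton just long-lived enough, and the same scale can
explain why neutrinos are light. This agreement is usually taken as strong
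evidence against a fundamental scale $M_*$ near the weak scale, such as
occurs with large gravitational dimensions~\cite{ADD}.

Nomura and Poland~\cite{NP} showed that the first piece of evidence can be
reproduced with $M_*=O(10\!\sim\!100~{\rm TeV})$. They gauged the $R$
symmetry under which every MSSM chiral superfield has charge $2/3$. Its mixed
anomalies are proportional to the beta function coefficients, so the
Green-Schwarz term~\cite{GS} that cancels them acts like a long interval of
running. Their construction leaves two difficulties:
\begin{itemize}
\item
The dimension six operators $QQU^\dagger E^\dagger$ and
$QLU^\dagger D^\dagger$ are neutral under the symmetry. With coefficients of
order $1/M_*^2$ they make the proton decay in about a second. They must be
removed by another symmetry or by geometry, and the lifetime of the proton then
has no relation to $M_U$.
\item
The gauged $R$ symmetry comes with a Fayet-Iliopoulos term of order
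$M_{\rm Pl}^2$, which is absorbed by a field in the gravitational bulk. The
non-$R$ alternative given in Ref.~\cite{NP} avoids this, but it needs new
adjoint multiplets and again leaves the dimension six operators neutral.
\end{itemize}

In this paper we remove both difficulties with a single non-$R$ symmetry
$U(1)_X$. It gives charge $3$ to $Q$ and $L$, charge $2$ to $U$, $D$ and $E$,
and charge $-5$ to the Higgs doublets. We find that it reproduces the desert
relation among the gauge couplings with the MSSM matter content, and that it
is essentially the only family universal non-$R$ symmetry to do so. The
operators above are now charged, and must be dressed by an exponential of the
modulus. Our main result is that the exponent is fixed by anomaly matching,
so that their coefficients are
\begin{equation}
  C_6 \sim \frac{1}{M_*^2}\left(\frac{M_*}{M_U}\right)^2=\frac{1}{M_U^2}.
\label{eq:main}
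\end{equation}
No charge is adjusted to obtain the power $2$. As in Ref.~\cite{NP} we work in
effective field theory, under assumptions on the physics at $M_*$ that are
listed in section~\ref{subsec:picture}.

The idea of such a ``mirage'' unification is due to Ib\'a\~nez~\cite{Ibanez},
although it turned out not to occur in the orientifolds he
considered~\cite{ABD}. Other ways of separating $M_U$ from the true scale use
two transverse dimensions~\cite{ADM}, many copies of the gauge
group~\cite{ACG}, or winding modes~\cite{CP}. It is also well known that a
massive $U(1)$ can protect the proton up to exponentially small
effects~\cite{IQ,AD} (see~\cite{KKY} for a recent model), and that discrete
gauge symmetries can do so exactly~\cite{IR,DGP}. To our knowledge, the size
of the residual baryon number violation has not previously been tied to the
apparent unification scale.

Section~\ref{sec:framework} gives the classification, derives
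Eq.~(\ref{eq:main}) together with a more general sum rule, and stabilizes the
modulus. Section~\ref{sec:pheno} treats nucleon decay to all orders, neutrino
masses and supersymmetry breaking. Section~\ref{sec:model} adapts the model to
the five dimensional unified theory of Ref.~\cite{NP}, and
section~\ref{sec:concl} concludes. The anomaly coefficients are computed in
Appendix~\ref{app:anom}.

\section{Framework}
\label{sec:framework}

We first determine which symmetries imitate the desert. We then work out what
they imply for baryon number, and finally construct a vacuum.

\subsection{Basic picture}
\label{subsec:picture}

Consider an effective theory below $M_*$ in which the only fields charged under
the standard model are those of the MSSM. We make three assumptions.

(i) There is a gauge symmetry $U(1)_X$ with family universal charges
$q,u,d,l,e,h_u,h_d$, under which the couplings $QUH_u$, $QDH_d$ and $LEH_d$ are
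allowed. The superpotential has charge $2r$, so that $r=0$ for a non-$R$
symmetry.

(ii) The mixed anomalies are canceled by a modulus $\sigma$, with
${\rm Re}\,\sigma>0$, normalized so that
\begin{equation}
  \epsilon\equiv e^{-\sigma}
\end{equation}
has charge $-1$. The gauge kinetic functions at $M_*$ are
\begin{equation}
  f_I=t+k_I\sigma,\qquad {\rm Re}\,f_I=\frac{8\pi^2}{g_I^2},
\label{eq:f}
\end{equation}
where $I=1,2,3$ labels $U(1)_Y$ (normalized as in $SU(5)$), $SU(2)_L$ and
$SU(3)_C$. The constant $t$, which we take real, is universal.

(iii) Apart from Eq.~(\ref{eq:f}), the shift symmetry of ${\rm Im}\,\sigma$ is
broken at $M_*$ only by instantons of action $\sigma$. That is,
\begin{equation}
  W=\sum_{k\geq0}\epsilon^k\,W_k(\Phi),\qquad
  K=\sum_{k\geq0}\epsilon^k\,K_k(\Phi,\Phi^\dagger,\sigma+\sigma^\dagger)
  +{\rm h.c.},
\label{eq:expansion}
\end{equation}
where $\Phi$ denotes the other chiral superfields. In the vacuum, the kinetic
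terms of the $\Phi$ are of order unity, and all other coefficients are at most
of order unity in units of $M_*$.

Assumption (ii) is that of Ref.~\cite{NP}. That paper also takes the modulus to
be absent from the superpotential, and to have little effect on the kinetic
terms. This amounts to keeping only $k=0$ in Eq.~(\ref{eq:expansion}), while we
allow every term. The expansion has the form familiar from brane
instantons~\cite{inst}. It is stable under radiative corrections, since
vertices of orders $k_j$ (counted as negative for $\epsilon^\dagger$) combine
into a term of order $k=\sum_jk_j$ and size
$|\epsilon|^{\sum_j|k_j|}\leq|\epsilon|^{|k|}$. Note that (ii) and (iii) use
the same origin for $\sigma$. Up to a shift of order unity, the instanton action
vanishes at the point where the gauge couplings are equal.

Let $A_I$ be the mixed anomaly coefficients. Gauge invariance requires
$e^{-f_I}$ to have charge $2A_I$, so $k_I=-2A_I$. At one loop we then have
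\begin{equation}
  \frac{8\pi^2}{g_I^2(\mu_R)}
  =t-2A_I\,{\rm Re}\,\sigma+b_I\ln\frac{M_*}{\mu_R},
  \qquad b_I=\left(\tfrac{33}{5},\,1,\,-3\right).
\label{eq:run}
\end{equation}
The desert prediction is $5/g_1^2-12/g_2^2+7/g_3^2=0$. The vector $(5,-12,7)$ is
orthogonal to $(1,1,1)$ and to $b_I$, so the prediction holds if and only if
\begin{equation}
  2A_I=a-\rho\,b_I
\label{eq:cond}
\end{equation}
for some constants $a$ and $\rho$. In that case Eq.~(\ref{eq:run}) is the usual
desert formula, with
\begin{equation}
  M_U=M_*\,|\epsilon|^{-\rho},\qquad
  \frac{8\pi^2}{g_U^2}=t-a\,{\rm Re}\,\sigma .
\label{eq:MU}
\end{equation}
We need $\rho>0$ for $M_U>M_*$. Rescaling anomalies~\cite{AHM} and unknown
thresholds correct $8\pi^2/g_I^2$ by terms of order unity, just as in
Ref.~\cite{NP}.

For given $r$, the Yukawa couplings leave four free charges. Two directions are
hypercharge and $B-L$, which do not affect the $A_I$. The other two are
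\begin{equation}
  x\equiv3q+l,\qquad h\equiv h_u+h_d .
\end{equation}
In terms of these (see Appendix~\ref{app:anom}),
\begin{equation}
  2A_1=\tfrac35\,(10r-3x-7h),\qquad
  2A_2=3x+h-10r,\qquad
  2A_3=6r-3h .
\label{eq:A}
\end{equation}
Taking differences, Eq.~(\ref{eq:cond}) becomes the pair of equations
\begin{equation}
  3x+4h=16r-4\rho,\qquad 12x+13h=40r+14\rho .
\end{equation}
Their determinant is $-9$, and the unique solution is
\begin{equation}
  x=12\rho-\tfrac{16}{3}\,r,\qquad h=8r-10\rho,\qquad a=27\rho-18r .
\label{eq:sol}
\end{equation}
Up to normalization, hypercharge and $B-L$, the solutions therefore form a one
parameter family labeled by $r/\rho$.

The $R$ symmetry of Ref.~\cite{NP} is the member with $r/\rho=3/2$. There is
also exactly one member with $r=0$. For $\rho=1$ it can be written as
\begin{equation}
\begin{array}{c|ccccccc}
      & Q & U & D & L & E & H_u & H_d\\ \hline
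  X_0 & 3 & 2 & 2 & 3 & 2 & -5 & -5
\end{array}
\label{eq:charges}
\end{equation}
and its anomalies are
\begin{equation}
  2A_I=\left(\tfrac{102}{5},\,26,\,30\right)=27-b_I .
\label{eq:27}
\end{equation}
No adjoint multiplets are needed.

The closest earlier analysis is that of Ib\'a\~nez and Quevedo~\cite{IQ}. They
parameterized all the family universal non-$R$ symmetries that allow the Yukawa
couplings, a set which includes Eq.~(\ref{eq:charges}). Separately, they
imposed the strict proportionality $A_I\propto b_I$. They found that it forbids
either the quark or the lepton Yukawa couplings, and that it always allows
$QQQL$. This agrees with Eq.~(\ref{eq:sol}), where $r=0$ implies $a\neq0$. A
nonzero $a$ is harmless, because only differences of the couplings
matter~\cite{Ibanez,NP}.

\subsection{Baryon number: producing the desert lifetime}
\label{subsec:sumrule}

The dimension six operators
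\begin{equation}
  \int\!d^4\theta\; QQU^\dagger E^\dagger,\qquad
  \int\!d^4\theta\; QLU^\dagger D^\dagger
\label{eq:O6}
\end{equation}
have the same charge. Using the Yukawa conditions and Eq.~(\ref{eq:sol}), it is
\begin{equation}
  X_6=x+h-4r=2\rho-\tfrac43\,r .
\label{eq:X6}
\end{equation}
For the moment, let $\epsilon$ be the only charged quantity with a vacuum
expectation value (VEV). By Eq.~(\ref{eq:expansion}), the operators must then be
multiplied by $|X_6|$ powers of $\epsilon$ or of $\epsilon^\dagger$. They are
absent if $X_6$ is not an integer. Using Eq.~(\ref{eq:MU}), we obtain
\begin{equation}
  |C_6|\lesssim\frac{|\epsilon|^{|X_6|}}{M_*^2}
  =\frac{1}{M_*^2}\left(\frac{M_*}{M_U}\right)^{|2-4r/3\rho|}.
\label{eq:C6}
\end{equation}
The bound is saturated for integer $X_6$ and generic instanton coefficients.
The symmetry of Ref.~\cite{NP} turns out to be the one member of the family
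that gives no suppression. For the non-$R$ member the exponent is $2$ for every
$\rho$, which proves Eq.~(\ref{eq:main}).

To see where this exponent comes from, we now drop most of our restrictions.
Take $N_g$ families with arbitrary family dependent charges, and impose neither
the Yukawa conditions nor Eq.~(\ref{eq:cond}). Allow several non-$R$ $U(1)$
factors and several moduli, with $f_I=t+\sum_\alpha k_I^\alpha\sigma_\alpha$
and ${\rm Re}\,\sigma_\alpha>0$. We keep assumption (iii) for each
$\epsilon_\alpha=e^{-\sigma_\alpha}$. We require that the charge vectors
$X(\epsilon_\alpha)$ be linearly independent, and that no other charged field
have a VEV.

For any triple $y_I$, define $\Delta[y]\equiv5y_1-3y_2-2y_3$. The Dynkin indices
$T_I$ listed in Appendix~\ref{app:anom} give
\begin{equation}
  \Delta[2T]=-12,\ 6,\ 6\quad\mbox{for}\quad Q,\ U,\ E,
\end{equation}
and zero for $D$, $L$, $H_u$ and $H_d$. This has two consequences. First, only
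the gauge multiplets contribute to $\Delta[b]$, so $\Delta[b]=36$ for any $N_g$.
We can therefore define $M_U$ by $\Delta[8\pi^2/g^2(\mu_R)]=36\ln(M_U/\mu_R)$,
which agrees with Eq.~(\ref{eq:MU}) when the couplings unify. It follows that
\begin{equation}
  \sum_\alpha\Delta[k^\alpha]\,{\rm Re}\,\sigma_\alpha=36\ln\frac{M_U}{M_*}.
\label{eq:step1}
\end{equation}
Second, the weights $(-12,6,6)$ are proportional to the field content of
${\cal O}_i=Q_iQ_iU_i^\dagger E_i^\dagger$. Anomaly cancellation then gives
\begin{equation}
  \sum_\alpha\Delta[k^\alpha]\,X(\epsilon_\alpha)=\Delta[2A]
  =-6\sum_{i=1}^{N_g}X({\cal O}_i).
\label{eq:step2}
\end{equation}

Suppose that ${\cal O}_i$ appears with $\nu_{i\alpha}$ net powers of
$\epsilon_\alpha$, where $\epsilon_\alpha^\dagger$ counts as $-1$. Gauge
invariance requires
$X({\cal O}_i)=-\sum_\alpha\nu_{i\alpha}X(\epsilon_\alpha)$. We sum over $i$,
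compare with Eq.~(\ref{eq:step2}), and use linear independence to find
$\sum_i\nu_{i\alpha}=\Delta[k^\alpha]/6$. The triangle inequality and
Eq.~(\ref{eq:step1}) now give
\begin{equation}
  \sum_{i,\alpha}|\nu_{i\alpha}|\,{\rm Re}\,\sigma_\alpha
  \;\geq\;\frac16\sum_\alpha\Delta[k^\alpha]\,{\rm Re}\,\sigma_\alpha
  \;=\;6\ln\frac{M_U}{M_*}.
\end{equation}
The coefficients $C_i$ of the ${\cal O}_i$ thus obey the sum rule
\begin{equation}
  \Bigl(\,\prod_{i=1}^{N_g}|C_i|\Bigr)^{1/N_g}
  \lesssim\frac{1}{M_*^2}\left(\frac{M_*}{M_U}\right)^{6/N_g}.
\label{eq:sumrule}
\end{equation}
It holds trivially if some ${\cal O}_i$ cannot be made invariant. The right hand
side is independent of $M_*$ if and only if $N_g=3$, and it then equals
$1/M_U^2$.

In four dimensional $SU(5)$, the combination $\Delta$ is the one that measures
the masses of the heavy gauge and adjoint multiplets~\cite{HMY}. Here there need
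be no particle with mass near $M_U$, yet the same combination controls the same
operators. Other combinations of anomalies have long been used to constrain
Yukawa determinants and the $\mu$ term~\cite{BR}, and our argument is in the
same spirit.

Finally, let us allow other VEVs. The symmetry of Eq.~(\ref{eq:charges}) forbids
$\mu H_uH_d$, so a realistic theory needs an order parameter of charge $\pm10$
which is not exponentially small. This could have spoiled the result, but it
does not. If all such order parameters have charges divisible by $10$, the
required power of $\epsilon$ is the distance from $X_6=2$ to the nearest
multiple of $10$. That distance is still $2$.

\subsection{Stabilizing the modulus}
\label{subsec:stab}

From now on we take $r=0$ and $\rho=1$, so that $|\epsilon|=M_*/M_U$. For
$M_*=100~{\rm TeV}$ we need ${\rm Re}\,\sigma\simeq26$. We must obtain this
value without leaving an axion with a low decay constant, and without giving a
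large VEV to anything whose charge is not divisible by $10$. Since
$M_*\ll M_{\rm Pl}$ and $U(1)_X$ is not an $R$ symmetry, global supersymmetry
suffices.

We adapt the hidden sector of Refs.~\cite{NP,INTY}. Introduce an $SU(2)$ gauge
group with four doublets ${\cal Q}$ of charge $5$. Its mixed anomaly is
$2A_h=20$, so that
\begin{equation}
  f_h=t_h-20\,\sigma,\qquad \Lambda^4=M_*^4\,e^{-f_h}.
\label{eq:fh}
\end{equation}
The six mesons have charge $10$. Under an $Sp(4)$ flavor symmetry they split
into ${\cal M}_0$ and ${\cal M}_a$ ($a=1,\dots,5$), and they satisfy the quantum
constraint ${\cal M}_0^2+{\cal M}_a{\cal M}_a=\Lambda^4$~\cite{Seiberg}. We add
singlets $\phi$ and $Z_a$ of charge $-10$ and a neutral singlet $P$. With
$\zeta$ a Lagrange multiplier, the superpotential is
\begin{align}
  W={}&\zeta\,({\cal M}_0^2+{\cal M}_a{\cal M}_a-\Lambda^4)
  +\kappa Z_a{\cal M}_a
  +\eta P\left(\frac{\phi{\cal M}_0}{M_*}-M_0^2\right)
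\nonumber\\
  &+\lambda\,\frac{{\cal M}_0}{M_*}H_uH_d+W_{\rm Yukawa}.
\label{eq:W}
\end{align}

We set the MSSM fields to zero. The $F$-term conditions of $Z_a$, $\zeta$ and $P$
give
\begin{equation}
  {\cal M}_a=0,\qquad {\cal M}_0^2=\Lambda^4(\sigma),\qquad
  \phi\,{\cal M}_0=M_*M_0^2 .
\label{eq:F}
\end{equation}
Those of $\phi$, $\sigma$ and ${\cal M}_a$ give $P=\zeta=Z_a=0$, and that of
${\cal M}_0$ is then satisfied. Equation~(\ref{eq:F}) places two conditions on
$\phi$, ${\cal M}_0$ and $\sigma$. Each branch of solutions is a single orbit of
the complexified $U(1)_X$, and the position along it is fixed by the $D$-term.
For a canonical $\phi$,
\begin{equation}
  D=\xi-10|\phi|^2=0,\qquad
  \xi\equiv\frac{\partial K}{\partial\sigma}
  +10\,{\cal M}_0\frac{\partial K}{\partial{\cal M}_0}.
\label{eq:D}
\end{equation}
The derivative of $D$ along the orbit is the K\"ahler norm of the tangent
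vector, which is positive. Any zero of $D$ is therefore isolated.

A zero exists for an open set of parameters. To see this, choose
$|\Lambda|\ll M_*$. Equation~(\ref{eq:fh}) gives
\begin{equation}
  {\rm Re}\,\sigma=\frac{1}{20}\left(t_h+4\ln\frac{|\Lambda|}{M_*}\right).
\label{eq:sigma}
\end{equation}
Provided that $0<\xi\lesssim M_*^2$ at this point, Eq.~(\ref{eq:D}) gives
$|\phi|$, and the last condition in Eq.~(\ref{eq:F}) gives the corresponding
$M_0$. In this vacuum $Z_a$ pairs with ${\cal M}_a$, and $P$ pairs with the
invariant $\phi^2\Lambda^4(\sigma)$. The remaining combination of $\phi$ and
$\sigma$ is eaten by the vector multiplet. All of these fields are massive, so
there is no light axion, and the vacuum survives small corrections to
Eq.~(\ref{eq:W}).

The Higgs bilinear, $\phi$ and $\epsilon$ all have negative charge. Holomorphy
then forbids a $\mu$ term built from $\phi$ and $\epsilon$ alone, and we obtain
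\begin{equation}
  |\mu|\simeq|\lambda|\,\frac{|\Lambda|^2}{M_*}.
\end{equation}
For example, $M_*=100~{\rm TeV}$ and $|\Lambda|=0.15M_*$ give
$|\mu|\simeq2|\lambda|~{\rm TeV}$. The observed gauge couplings are reproduced
for $t_h/8\pi^2\simeq6.7$ and $t/8\pi^2\simeq11$. The second number involves a
cancellation of about one part in ten in $1/g_3^2$, which is avoided in
section~\ref{sec:model}. As in Ref.~\cite{NP}, the value of $M_U$ is set by a
hidden sector coupling and is not itself predicted.

\section{Phenomenological Implications}
\label{sec:pheno}

We now follow the consequences of this vacuum at low energies. The selection
rules below are exact consequences of gauge invariance. The rates are order of
magnitude estimates based on Eq.~(\ref{eq:expansion}).

\subsection{Selection rules and neutrino masses}
\label{subsec:select}

We introduce three right-handed neutrinos $N$ with $X_0=-9$, and use the
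freedom left by Eq.~(\ref{eq:sol}) to gauge
\begin{equation}
  X=X_0+\tfrac16\,(B-L).
\label{eq:X}
\end{equation}
These two choices affect neither the gauge couplings nor $X_6$. Consider an
operator ${\cal O}$ that is invariant under the standard model gauge group. Let
it have baryon number $B$, lepton number $L$, and a net number $n_N$ of $N$
fields. Appendix~\ref{app:anom} shows that
\begin{equation}
  X({\cal O})\equiv4B-2L-n_N+\tfrac16\,(B-L)\pmod{10}.
\label{eq:rule}
\end{equation}

The VEVs of $\phi$ and ${\cal M}_0$ have charges divisible by $10$. So do the
instanton factors $e^{-f_h}$ and $e^{-f_3}$, and we assume the same of the
fields that break supersymmetry. The electroweak instanton factor
$e^{-f_2}\approx e^{-180}$ has integer charge and is far smaller than any effect
considered here. The only remaining charged quantity is $\epsilon$. We conclude
that, to all orders,
\begin{itemize}
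\item
$B-L$ changes only by multiples of $6$. Matter parity is therefore automatic.
Majorana neutrino masses and $n$-$\bar n$ oscillations are forbidden.
\item
An allowed operator carries at least $\nu$ powers of $|\epsilon|$, where $\nu$
is the distance from $X({\cal O})$ to the nearest multiple of $10$.
\end{itemize}

The neutrino Yukawa coupling has $\nu=1$. It has the wrong sign of charge to
appear in the superpotential at first order in $\epsilon$, and instead arises
from
\begin{equation}
  K\supset c_\nu\,\frac{\epsilon^\dagger}{M_*}\,L\,H_d^\dagger N+{\rm h.c.}
\end{equation}
Since $F_{H_d}^\dagger=-\mu H_u$, this gives Dirac masses
\begin{equation}
  m_\nu\simeq|c_\nu|\,\frac{|\mu|\,v\sin\beta}{M_U}
  \simeq0.05~{\rm eV}\,|c_\nu|\sin\beta
  \left(\frac{|\mu|}{3~{\rm TeV}}\right)
  \left(\frac{10^{16}~{\rm GeV}}{M_U}\right),
\label{eq:mnu}
\end{equation}
with $v=174~{\rm GeV}$. Terms involving supersymmetry breaking can contribute at
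a similar level. This formula is known in theories whose actual cutoff is near
$M_U$~\cite{nu}, and instantons have also been used before to generate Dirac
masses~\cite{CL}. Here the true cutoff again cancels. Unlike
Eq.~(\ref{eq:main}), however, Eq.~(\ref{eq:mnu}) depends on our choice of $\rho$
and of the charge of $N$.

\subsection{Nucleon decay}
\label{subsec:decay}

With a low cutoff, operators of very high dimension can be dangerous, so we must
examine all of them. Let an operator with $B>0$ contain $n$ quark and lepton
fields. If $B\geq3$, then $n\geq9$. If $B=2$, then $|L|\geq2$ and $n\geq8$. If
$B=1$ and $L\neq1$, then $|L|\geq5$ and again $n\geq8$.

The remaining case is $B=L=1$, for which $X\equiv2-n_N$. The doublets and
charged leptons must carry lepton number $1+n_N$, so
$n\geq3+|1+n_N|+|n_N|$. The possibilities with $n<8$ are
\begin{equation}
\begin{array}{c|cccc}
  n_N & 0 & -1 & 1 & -2\\ \hline
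  \nu & 2 & 3 & 1 & 4\\
  n\geq & 4 & 4 & 6 & 6
\end{array}
\end{equation}
Thus any operator that violates baryon number has $n\geq8$ if $\nu=0$, and
$n\geq6$ if $\nu=1$. The statement applies to each vertex of a diagram and also
to the process as a whole. We can therefore organize nucleon decay by the total
power $j$ of $|\epsilon|$ in the amplitude.

For $j\geq2$, the leading terms are the operators of Eq.~(\ref{eq:O6}) and one
dimension five operator,
\begin{equation}
  W\supset c_5\,\frac{\epsilon^2\phi}{M_*^2}\,QQQL,\qquad
  \left|\frac{\epsilon^2\phi}{M_*^2}\right|=\frac{|\phi|}{M_U^2}.
\end{equation}
The superpotential terms $UUDE$ and $UDDN$ need $\epsilon^8$ and $\epsilon^7$,
respectively. Dressing $QQQL$ with superparticles of mass $m_S$ gives a
four-fermion coefficient of order $c_5(\alpha_I/4\pi)(|\phi|/m_S)/M_U^2$. This
is smaller than $1/M_U^2$ for $|\phi|/m_S\lesssim10^2$. The low cutoff thus also
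takes care of dimension five proton decay, which is a serious problem for
conventional supersymmetric unification.

Let $C=c/M_U^2$ be the coefficient of one of the four-fermion operators, at the
scale $2~{\rm GeV}$. With the lattice matrix element
$|W_0|\simeq0.13~{\rm GeV}^2$~\cite{Aoki}, the rate is
\begin{equation}
  \Gamma(p\to e^+\pi^0)=\frac{m_p}{32\pi}
  \left(1-\frac{m_\pi^2}{m_p^2}\right)^2|C\,W_0|^2,
\end{equation}
which corresponds to
\begin{equation}
  \tau(p\to e^+\pi^0)\simeq\frac{1.4\times10^{36}~{\rm yr}}{|c|^2}
  \left(\frac{M_U}{10^{16}~{\rm GeV}}\right)^4 .
\label{eq:tau}
\end{equation}
For $M_U=10^{16}~{\rm GeV}$, the limit of $2.4\times10^{34}~{\rm yr}$~\cite{SK}
requires only $|c|\lesssim7$. The coefficient $c$ is not calculable in the
effective theory, and it vanishes if the instantons happen not to generate the
operator.

For $j=1$ and $j=0$, the vertex that violates baryon number has at least $n=6$
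and $n=8$ matter fields, respectively. Its coefficient is at most $M_*^{3-n}$.
The corresponding operator with $n$ fermions has dimension $3n/2$, and in the
worst case the remaining powers of mass are supplied by $m_S$. Hence
\begin{equation}
  \Gamma\lesssim m_p\,|\epsilon|^{2j}
  \left(\frac{m_p}{M_*}\right)^{2n-6}\left(\frac{m_p}{m_S}\right)^{n-2}.
\end{equation}
For $M_*=100~{\rm TeV}$, $m_S=1~{\rm TeV}$ and $|\epsilon|=10^{-11}$, this gives
lifetimes above about $10^{32}~{\rm yr}$ for $j=1$ and $10^{36}~{\rm yr}$ for
$j=0$. We have omitted the phase space for three or more leptons, and the two
or more loops needed to convert the scalars into fermions. These lengthen the
lifetimes by many orders of magnitude, placing them well beyond the limits on
such modes~\cite{SK3}.

\subsection{Supersymmetry breaking}

The functions $f_I$ are again the sum of a universal term and a term
proportional to $b_I$. If the gaugino masses $M_I$ come from the auxiliary
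components of the moduli, they therefore satisfy the relation found in
Ref.~\cite{NP},
\begin{equation}
  5\,\frac{M_1}{g_1^2}-12\,\frac{M_2}{g_2^2}+7\,\frac{M_3}{g_3^2}=0 .
\end{equation}
A $D$-term VEV for $U(1)_X$ adds scalar squared masses proportional to the
charges. These are family universal, and they have one sign for all the MSSM
squarks and sleptons and the opposite sign for the Higgs doublets. Flavor
violating operators at $M_*$ are not suppressed by $U(1)_X$, and require the
same additional structure as in Ref.~\cite{NP}.

\section{Models with an Extra Dimension}
\label{sec:model}

The universality of $t$ is explained in Ref.~\cite{NP} by an $SU(5)$ theory on
an interval of length $\sim M_c^{-1}$. One brane respects $SU(5)$, and the other
only the standard model group. Each MSSM multiplet comes from its own bulk
hypermultiplet, so the charges of Eq.~(\ref{eq:X}) commute with $SU(5)$.
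Anomalies on the $SU(5)$ brane are universal, and a bulk Chern-Simons term can
move a universal anomaly from one brane to the other.

The modulus $\sigma$ has nonuniversal couplings and must live on the standard
model brane. The coefficients $k_I=b_I-27$ would then give large negative brane
kinetic terms, which lead to ghosts~\cite{NP}. We use the remedy of that paper
and place a second modulus $\sigma'$ on the $SU(5)$ brane. We give
$e^{-\sigma'}$ charge $+30$ and take
\begin{equation}
  f_I=t+\sigma'+(b_I+3)\,\sigma,\qquad
  b_I+3=\left(\tfrac{48}{5},\,4,\,0\right).
\end{equation}
The charge of $e^{-f_I}$ is $30-(b_I+3)=27-b_I$, as Eq.~(\ref{eq:27}) requires,
and we still have $|\epsilon|=M_*/M_U$. The data fix
$t+{\rm Re}\,\sigma'=8\pi^2/g_3^2\simeq75$, which allows for instance
${\rm Re}\,\sigma'\simeq20$. Every contribution to $1/g_I^2$ is now nonnegative,
and no cancellation is involved.

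To stabilize $\sigma'$, we let $\phi$ propagate in the bulk and add a second
hidden $SU(2)$ on the $SU(5)$ brane. Its four doublets have charge $-15$, so
that $f_h'=t_h'-2\sigma'$. With singlets $Z'_a$ and $P'$ of charge $30$, we add
\begin{equation}
  \delta W=\kappa'Z'_a{\cal M}'_a
  +\eta'P'\left({\cal M}'_0-\frac{\phi^3}{M_*}\right).
\end{equation}
In the four dimensional theory, the steps of section~\ref{subsec:stab} give
$P'=Z'_a={\cal M}'_a=0$ and $\Lambda'^4(\sigma')=\phi^6/M_*^2$. This fixes
$\sigma'$, while the earlier equations change only through new contributions to
$\xi$. The induced $\mu$ term, of order $e^{-\sigma'}\phi^2/M_*$, is negligible.

All the new order parameters have charges divisible by $10$. The selection rule
of Eq.~(\ref{eq:rule}) is therefore unchanged, and it applies to the exchange of
any Kaluza-Klein state. These states can modify the estimates of
section~\ref{sec:pheno} by powers of $M_*/M_c$. We have not computed such
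factors, and the numbers quoted there assume that $M_c$ is close to $M_*$.

\section{Discussion and Conclusions}
\label{sec:concl}

The meeting of the gauge couplings and the longevity of the proton are usually
counted as independent evidence for a very high scale. We have found that, in a
theory with a Green-Schwarz modulus, the first can imply the second. With the
MSSM matter content, requiring the desert relation selects an essentially unique
family universal non-$R$ symmetry. Its anomalies fix the instanton factor in the
dimension six operators to be $(M_*/M_U)^2$. For three families, the theory thus
reproduces the proton lifetime of the desert as well as its gauge couplings. We
have also given a vacuum in which this remains true after the $\mu$ term is
generated, and in which the neutrino masses have the observed size.

Some questions remain open. We have not derived Eqs.~(\ref{eq:f}) and
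(\ref{eq:expansion}) from a theory above $M_*$. In particular, our result relies
on the gauge couplings and the instanton action sharing an origin for $\sigma$,
and it would be valuable to see this in a string construction. The relation
among the couplings has the same one-loop accuracy as in Ref.~\cite{NP}. The
closeness of $M_U$ to $M_{\rm Pl}$ is still an input.

If $p\to e^+\pi^0$ is seen at the rate expected from grand unification, this
alone will not show that a desert exists. Further information would be needed.
In the present framework, the flavor structure of the decay operators need not
follow that of $SU(5)$ gauge boson exchange. In the explicit model, moreover,
neutrinoless double beta decay is absent, and the fundamental scale may lie only
two orders of magnitude above the superparticle masses.

\appendix

\section{Anomalies and Charges}
\label{app:anom}

The indices $(2T_1,2T_2,2T_3)$ of the MSSM multiplets are
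\begin{equation}
\begin{array}{lll}
  Q:\ (\tfrac15,3,2),\quad & U:\ (\tfrac85,0,1),\quad & D:\ (\tfrac25,0,1),\\[4pt]
  E:\ (\tfrac65,0,0), & L,H_u,H_d:\ (\tfrac35,1,0). &
\end{array}
\end{equation}
The fermion in a chiral superfield of charge $X$ has charge $X-r$. The gauginos
have charge $r$ and indices $(0,4,6)$. Summing over three families gives
\begin{align}
  2A_1&=\tfrac35\,(q+8u+2d+3l+6e-20r)+\tfrac35\,(h-2r),\nonumber\\
  2A_2&=4r+3\,(3q+l-4r)+(h-2r),\\
  2A_3&=6r+3\,(2q+u+d-4r).\nonumber
\end{align}
The Yukawa conditions are $u=2r-q-h_u$, $d=2r-q-h_d$ and $e=2r-l-h_d$.
Substituting them yields Eq.~(\ref{eq:A}). They also give
$2q-u-e=q+l-u-d=x+h-4r$, which was used in Eq.~(\ref{eq:X6}).

For the charges of Eq.~(\ref{eq:charges}), the $U(1)_Y$-$U(1)_X^2$ anomaly
vanishes:
\begin{equation}
  3\,(q^2-2u^2+d^2-l^2+e^2)+h_u^2-h_d^2=3\,(9-8+4-9+4)=0 .
\end{equation}
The admixture of $B-L$ in Eq.~(\ref{eq:X}) makes it nonzero. Since $A_1\neq0$,
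it can be removed by adding a multiple of hypercharge to $X$, which changes
neither the $A_I$ nor the charge of any invariant operator. The cubic and
gravitational anomalies of $U(1)_X$ depend on the singlet sector. They can be
canceled by couplings of $\sigma$ to the $U(1)_X$ field strength and to the
curvature, which play no role in our arguments.

Finally, let $p$ be the charge that equals $1$ for $H_d$, $-1$ for $D$ and $E$,
and $0$ for the other fields. On the MSSM fields and $N$, one checks that
\begin{equation}
  X_0=-10\,Y+14\,B-2\,L-10\,p-11\,n_N .
\end{equation}
An operator invariant under the standard model gauge group has $Y=0$, and
integer $B$, $L$, $p$ and $n_N$. Reducing modulo $10$ and adding $(B-L)/6$ gives
Eq.~(\ref{eq:rule}).

\end{document}
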